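\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Atr}{\mathrm{Atr}}
\newcommand{\nodes}{\mathsf{nodes}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}

\title{Parity Games: Quasi-Polynomial Time, One Node at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parys (2019) showed that Zielonka's recursive algorithm for parity games becomes
quasi-polynomial, and still needs little memory, if its recursive calls only have to
recognize small dominions. We give a simpler proof of this result. Each level of our
recursion handles a single node, and declares nodes won instead of deleting them.
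A dominion then splits into only two parts, one of which is at most half of the whole,
and three recursive calls replace the loops of the algorithm. For games with $n$ nodes
we obtain time $n^{2\log n+O(1)}$ and space $O(n)$, for any number of priorities.
\end{abstract}

\section{Introduction}

Parity games are the combinatorial core of model checking for the modal
$\mu$-calculus and of the emptiness problem for automata on infinite
trees~\cite{EJS}. The classic way to solve them is the recursive algorithm of
McNaughton and Zielonka~\cite{McN,Zie}, whose worst case is exponential~\cite{Fri}.
The first quasi-polynomial algorithm is due to Calude et al.~\cite{CJKLS} (see
also~\cite{GI}), and others soon followed~\cite{JL,FJSSW,Leh}. Recent preprints solve
more general problems in quasi-polynomial time~\cite{SF}, and report polynomial time
for parity games (see~\cite{Com,JC}). They rest on much longer numerical arguments,
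and we do not use them.

Parys~\cite{Par} discovered that Zielonka's algorithm itself can be made
quasi-polynomial. He gave the recursive procedure two \emph{precision} parameters, and
required it to be right only on dominions whose size is within the precision. For $n$
nodes and priorities up to $h$, he bounded the running time by
$n^l\binom{h+l}{l}$ times a polynomial, where $l=2\lfloor\log n\rfloor$, and the space
by $O(n\cdot h)$. (Logarithms are binary.)

The simplest proofs of this result that we know are the two given by Lehtinen, Parys,
Schewe, and Wojtczak~\cite{LPSW}. Both use two lemmas on passing dominions to
subgames, and a third that extracts a subdominion. The first proof, for a faster
procedure from~\cite{LSW}, maintains an additional closure invariant, and analyzes the
union of all small subdominions, its attractor, and a further subdominion of what
remains. The second, for Parys's procedure, follows a shrinking dominion through two
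loops, and reaches a contradiction by extracting two large subdominions. Jurdziński,
Morvan, and Thejaswini~\cite{JMT} treat both procedures uniformly, using attractor
decompositions and universal trees.

In this paper we prove the result in the following form.

\begin{theorem}\label{thm:main}
A modification of Zielonka's algorithm (Algorithm~\ref{alg:new}) computes the winning
regions of every parity game with $n$ nodes in time $n^{2\log n+O(1)}$, using $O(n)$
words of working memory.
\end{theorem}

These bounds are within those of Parys for every $h$, and our procedure satisfies the
same guarantee as his for all values of the precisions (Lemma~\ref{lem:main}). The
proof is simpler because of two changes to the procedure.
\begin{itemize}
\item We recurse on \emph{one node} $v$ of the highest priority, rather than on all
  such nodes. A dominion then has two parts, according to whether its player can win
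  in it while avoiding $v$. This one split, fixed in advance, replaces the search for
  subdominions during the run. There is no loop waiting for stabilization, and no
  closure invariant.
\item We \emph{declare nodes won} rather than delete them. A dominion then stays the
  same set of nodes, with the same strategies, throughout the argument. We never form
  a subgame.
\end{itemize}
The only result that we use without proof is determinacy. Theorem~\ref{thm:main} does
not depend on Appendix~\ref{app}, which verifies Parys's unchanged procedure for
completeness.

Several ingredients are inherited. The precisions, the form of Lemma~\ref{lem:main},
and the order ``half, full, half'' come from Parys. Three recursive calls already
appear in~\cite{LSW}, although there two of them keep the highest priority in the game.
Fact~\ref{fact:last} is a one-node form of an argument in~\cite{Par,LPSW}. Fixing the
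outcome of some nodes corresponds to the restriction of fixed-point expressions used by
Arnold, Niwiński, and Parys~\cite{ANP}, and eliminating one variable at a time is
standard for Boolean equation systems~\cite{Mad}. Our contribution is the observation
that, with one node per level, the halving argument reduces to comparing two numbers.

\section{Preliminaries}

A \emph{game graph} $G$ is a finite directed graph whose nodes are either \emph{open}
or \emph{terminal}. An open node $v$ has an owner, Even ($E$) or Odd ($O$), a positive
integer \emph{priority} $\pi(v)$, and at least one successor. Self-loops are allowed.
A terminal is labeled by a player, and $T_P(G)$ denotes the set of terminals of player
$P$. In an ordinary parity game all nodes are open.

In an open node, the owner chooses a successor, and may base this choice on the whole
history. A play that reaches a terminal ends there, and is won by the player labeling
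it. An infinite play is won by Even if the highest priority that occurs infinitely
often is even, and by Odd otherwise.

For a set of nodes $Y$, let $\Win_P(G,Y)$ be the set of nodes from which $P$ has a
strategy that wins and keeps the play in $Y$. The \emph{winning region} of $P$ is
$\Win_P(G)=\Win_P(G,\nodes(G))$. Ordinary parity games are determined~\cite{Mar}: the
two winning regions partition the nodes.

A set $S$ is a \emph{dominion} for $P$ if $\Win_P(G,S)=S$. Its \emph{size} is the
number of its \emph{open} nodes. All terminals in such a set belong to $P$. Removing a
finite prefix of a play does not change its winner, so a strategy that wins within $Y$
goes on doing so from every node that it reaches. Hence every set $\Win_P(G,Y)$ is a
dominion for $P$.

The \emph{attractor} $\Atr_P(G,X)$ is the set of nodes from which $P$ can force a visit
to $X$. It is computed in polynomial time by starting from $X$ and repeatedly adding
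open nodes from which $P$ can force a move into the current set. Finally, $G[X\to P]$
is obtained from $G$ by turning the open nodes of $X$ into terminals of $P$. We say
that these nodes are \emph{declared} for $P$.

\section{Standard Zielonka's Algorithm}

As motivation, we recall how Zielonka's algorithm works when the highest priority is
even and is carried by a single node $v$. The algorithm provisionally gives $v$ to Even
and solves the resulting game. Whatever Odd wins there, he also wins in the real game,
so this set and its attractor are given to him for good. In our notation, such a
\emph{round} is
\[
  X_O=\Win_O(G[\{v\}\to E]);\qquad G=G[\Atr_O(G,X_O)\to O].
\]
Two rounds are enough. The first finds the part $A$ of Odd's winning region where he
can avoid $v$. If he wins from $v$, then $v$ is attracted to $A$, and the second round
finds the remaining part $B$. Even gets all other nodes. With two recursive calls for
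each node, this gives an exponential bound on the running time.

\section{Quasi-Polynomial-Time Algorithm}

The parts $A$ and $B$ are disjoint, so one of them is at most half of Odd's region, and
can be found with half of the precision. We do not know which one, so we perform three
rounds, with half, full, and half precision. If $A$ is the small part, the first two
rounds do the work. If $B$ is, the last two do.

\begin{algorithm}[ht]
\caption{Three rounds for one node}\label{alg:new}
\begin{algorithmic}[1]
\Procedure{Solve}{$G,p_E,p_O$}
  \If{$G$ has no open nodes} \Return $(T_E(G),T_O(G))$ \EndIf
  \State $v=$ an open node of the highest priority
    \Comment{below, $\pi(v)$ is even}
  \If{$p_O>0$}
    \For{$q=\lfloor p_O/2\rfloor,\ p_O,\ \lfloor p_O/2\rfloor$}
      \State $(X_E,X_O)=\Solve(G[\{v\}\to E],\,p_E,\,q)$\label{l:call}
      \State $G=G[\Atr_O(G,X_O)\to O]$\label{l:atr}
    \EndFor
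  \EndIf
  \State \Return $(\nodes(G)\setminus T_O(G),\ T_O(G))$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:new} takes a game and two natural numbers, and returns a partition of
the nodes into a set for Even and a set for Odd. If $\pi(v)$ is odd, the players
exchange roles: the test is $p_E>0$, the values of $q$ are derived from $p_E$, the call
is $\Solve(G[\{v\}\to O],q,p_O)$, the attractor $\Atr_E(G,X_E)$ is declared for Even,
and Odd gets the nodes left open. The node $v$ is the same in all three rounds; once it
has become a terminal, declaring it again has no effect. To solve a game with $n$ nodes
we call $\Solve(G,n,n)$.

\section{Complexity Analysis}

The node $v$ is not open in the game passed to a recursive call, so the recursion has
depth at most $n$. Identify each call with the word over $\{1,2,3\}$ that lists the
rounds leading to it from the initial call. Each letter $1$ or $3$ halves a positive
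precision, and this can happen at most $\lfloor\log n\rfloor+1$ times per player. Thus
the word has at most $k=2\lfloor\log n\rfloor+2$ such letters. It is determined by its
length together with the positions and values of these letters, so there are at most
\[
  (n+1)(2n+1)^k=n^{2\log n+O(1)}
\]
calls. Each takes polynomial time apart from its recursive calls.

For the space bound, note that the game held by an active call arises from the game of
its caller by declaring some open nodes. One array therefore represents all these
games: for each declared node it records the player and the recursion depth at which
the declaration appeared. The declarations of a given depth are undone when the call
at that depth returns. The partition $(X_E,X_O)$ and the attractor are used up before
the next call starts, so all calls can share their storage. Beyond this, an active call
stores only $v$, $p_E$, $p_O$, and the number of the round. The total is $O(n)$ words.

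\section{Correctness}

It remains to prove the following lemma.

\begin{lemma}\label{lem:main}
Let $(W_E,W_O)=\Solve(G,p_E,p_O)$. For each player $P$, every dominion for $P$ in $G$
of size at most $p_P$ is contained in $W_P$.
\end{lemma}

Winning regions are dominions of size at most $n$. For $p_E=p_O=n$ the lemma thus gives
$\Win_E(G)\subseteq W_E$ and $\Win_O(G)\subseteq W_O$. By determinacy both inclusions
are equalities, and Theorem~\ref{thm:main} follows. We need two facts.

\begin{fact}\label{fact:declare}
A dominion $S$ for $P$ remains a dominion for $P$ when we declare any nodes for $P$, or
declare nodes outside $S$ for the opponent.
\end{fact}

\begin{proof}
Player $P$ keeps the same strategies. A resulting play is either unchanged, or stops
early at a new terminal in $S$, which belongs to $P$.
\end{proof}

\begin{fact}\label{fact:last}
Let $v$ have the highest priority among open nodes, let $\pi(v)$ be even, and let $S$ be
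a dominion for Odd containing $v$. Then Odd can force a move from $v$ into
$\Win_O(G,S\setminus\{v\})$.
\end{fact}

\begin{proof}
Fix a strategy with which Odd wins from $v$ within $S$. If Even could return to $v$
against it after every visit, he would do so forever and win. So some history agreeing
with the strategy ends in $v$ and allows no return to $v$. From every node that can come
next, the rest of the strategy wins within $S\setminus\{v\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the number of open nodes. If there are none, a dominion for $P$
consists of terminals of $P$, and we are done. Otherwise, assume by symmetry that
$\pi(v)$ is even. The induction hypothesis applies to all calls in line~\ref{l:call}.

Let $S$ be a dominion for Even of size at most $p_E$ at the start of a round. By
Fact~\ref{fact:declare} it is also one in $G[\{v\}\to E]$, so it is disjoint from $X_O$.
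As Even can keep the play in $S$, it is disjoint from $\Atr_O(G,X_O)$ as well, and so it
is still a dominion for Even, of the same size, after the round. Hence at the end $S$
contains no terminal of Odd, that is, $S\subseteq W_E$.

Now consider Odd. Line~\ref{l:atr} declares nodes only for him, so his dominions remain
dominions in all rounds. By Fact~\ref{fact:declare} and the induction hypothesis:
\begin{itemize}
\item[$(*)$] if, at the start of a round, a dominion $D$ for Odd has at most $q$ open
  nodes and $v$ is not one of them, then $D\subseteq X_O$, and the round leaves no open
  nodes in $D$.
\end{itemize}
Let $S$ be a dominion for Odd of size at most $p_O$. It suffices to show that $S$ has no
open nodes at the end, as then $S\subseteq T_O(G)=W_O$. This is clear if $p_O=0$, so let
$p_O>0$. In the initial game take the dominion $A=\Win_O(G,S\setminus\{v\})$, and let
$a$ and $b$ be the numbers of open nodes in $A$ and in $S\setminus A$.

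By $(*)$, a round with $q\geq a$ has $A\subseteq X_O$. If $v$ is in $S$ and is still
open, Fact~\ref{fact:last} puts it in $\Atr_O(G,X_O)$. After this round, therefore, $S$
has at most $b$ open nodes, and $v$ is not one of them. By $(*)$ again, any later round
with $q\geq b$ leaves no open nodes in $S$.

Two such rounds exist, because $a+b\leq p_O$. If $a\leq\lfloor p_O/2\rfloor$, take the
first and the second. Otherwise $b\leq\lfloor p_O/2\rfloor$, and we take the second and
the third.
\end{proof}

\section{Conclusions}

Recursing on single nodes reduces the analysis of a quasi-polynomial version of
Zielonka's algorithm to one split of a dominion into two parts. Even the attractor is
dispensable. The proof works unchanged if line~\ref{l:atr} declares for Odd only $X_O$,
together with $v$ when he can force a move from $v$ into $X_O$.

The price is that our procedure does not profit from a small number of priorities. It
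meets the bounds stated in~\cite{Par}, but not the later bound
$n^{O(\log(1+h/\log n))}$ of~\cite{LPSW}. We make no claim about its speed in practice.

\appendix
\section{The Original Procedure}\label{app}

Here we verify Parys's procedure itself. The correctness argument is a condensed form
of the one in~\cite{Par,LPSW}, and we do not claim it as new.

Games now have no terminals and no self-loops, and their priorities are at most $h$.
Write $N_h$ for the set of nodes of priority $h$, and $G\setminus Y$ for $G$ with $Y$
deleted. For even $h$, the procedure $\Solve_E(G,h,p_E,p_O)$ returns $\emptyset$ at once
if $G$ is empty or $p_E\leq1$. Otherwise it performs rounds
\begin{gather*}
  H=G\setminus\Atr_E(G,N_h);\qquad X=\Solve_O(H,h-1,q,p_E);\\
  G=G\setminus\Atr_O(G,X).
\end{gather*}
Call a round \emph{idle} if $X=\emptyset$. The procedure uses $q=\lfloor p_O/2\rfloor$
until a round is idle, and then $q=p_O$ once. Unless that round is idle too, it again
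uses $q=\lfloor p_O/2\rfloor$ until a round is idle. It returns the remaining nodes.
The procedure $\Solve_O$ is symmetric.

\begin{proposition}[Parys]
The returned set contains every dominion for Even of size at most $p_E$, and avoids
every dominion for Odd of size at most $p_O$. For $p_E=p_O=n$, the space is
$O(n\cdot h)$, and at most $n^l\binom{h+l}{l}$ calls do not return at once, where
$l=2\lfloor\log n\rfloor$.
\end{proposition}

\begin{proof}
Deleting $Y=\Atr_P(G,Z)$ has two properties. (a)~A dominion $S$ for $P$ leaves a
dominion $S\setminus Y$, since no node of $P$ outside $Y$ has an edge into $Y$.
(b)~A dominion of the opponent that avoids $Z$ also avoids $Y$, and remains a dominion.

We use induction on $h$. The immediate return is correct, as nonempty dominions have at
least two nodes; this covers $h=0$, where $G$ is empty. A dominion for Even of size at
most $p_E$ avoids $X$, by (a) and the induction hypothesis, so by (b) it survives every
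round.

Let $S$ be a dominion for Odd of size at most $p_O$. By (a), its surviving part $S'$ is
always a dominion. Call $\Win_O(G,S'\setminus N_h)$ the \emph{core}. By (b) the core is
a dominion in $H$, so a round deletes it if its size is at most $q$. If
$S'\neq\emptyset$, the core is nonempty: either $S'$ avoids $N_h$, or the proof of
Fact~\ref{fact:last} applies with visits to $N_h$ in place of visits to $v$. Suppose
that part of $S$ survives to the end. The round before the full-precision round and the
last round are both idle, so their cores each have more than $p_O/2$ nodes. The first
core is deleted in the full-precision round, while the second survives. They are thus
disjoint subsets of $S$, contradicting $|S|\leq p_O$.

The graph $G$ shrinks between any two half-precision rounds of a call, so at most $n$ of
them have $H\neq\emptyset$. A call that does not return at once has depth $d<h$, and is
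reached through $j<l$ halvings. The number of such calls is therefore at most
\[
  \sum_{d<h}\sum_{j<l}\binom dj n^j\leq n^l\sum_{j=1}^{l}\binom hj
  \leq n^l\binom{h+l}{l}.
\]
Each level of the recursion stores a constant number of sets of nodes.
\end{proof}

\end{document}
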